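# Overlap laws for phase separation in two-species Bose-Einstein condensates with vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how centred vortices change the overlap of two trapped condensates. The results are proved from the Gross-Pitaevskii equations in the limit of large atom number, for arbitrary masses, populations and trap frequencies. In the miscible range, a vortex in the shell species alone enhances phase separation, and a vortex in the core species alone suppresses it. With vortices in both species, the outcome is decided by an explicit threshold on the ratio of circulations. For equal masses, trap frequencies and charges, the result is suppression, so the enhancement reported from simulations is not a general rule. These laws also hold during a slow quench. In the immiscible range we obtain the overlap ratio for large charges, and the critical charge at which the species exchange positions.

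## I. Introduction

A uniform two-component condensate separates when $g_{12}>\sqrt{g_{11}g_{22}}$. In a trap the change is gradual and is measured by an overlap $\Lambda$ [1]. Bandyopadhyay, Roy and Angom [2] simulated a quench of $g_{12}$ in a Rb hyperfine mixture and in a Rb-Cs mixture. They found that a vortex in the outer species enhances separation, that a vortex in the inner species suppresses it, and that vortices in both enhance it. They also saw the species exchange positions at high charge. They attributed these trends to the centrifugal force, without a quantitative criterion.

Thomas-Fermi (TF) profiles and energies of mixtures with vortices were studied in Refs. [3-5]. In particular, Jezek *et al.* [5] classified the interfaces and found that the outer species can fill a vortex of the inner one. More recent work treats the vortex energy in a miscible mixture [6] and the stability and dynamics of composite vortices [7-9]. Without vortices, the TF limit has been justified for coexisting species [10,11] and for segregated species [12,13]. To our knowledge, the change of $\Lambda$ caused by vortices has not been derived.

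In this work we derive it. For fixed charges the effect is of order at most $\epsilon^2\ln(1/\epsilon)$, where $\epsilon$ is the ratio of healing length to cloud radius. The standard energy estimate controls the densities only to order $\epsilon\sqrt{\ln(1/\epsilon)}$, which is far too coarse. We therefore compare the exact states with and without vortices directly.

Section II sets up the model and states the response formula. Section III contains the asymptotic analysis. Section IV gives the laws of enhancement and suppression, and Sec. V concludes.

## II. Theoretical methods

The quasi-two-dimensional Gross-Pitaevskii (GP) equations are

$$
i\hbar\partial_t\Psi_k=\Big[-\frac{\hbar^2\nabla^2}{2m_k}+\frac{m_k\omega_k^2r^2}{2}+\sum_jg_{kj}|\Psi_j|^2\Big]\Psi_k,\tag{1}
$$

with $k=1,2$, atom numbers $N_k$, $g_{kk}>0$ and $g_{12}\ge0$. We consider centred vortices, $\Psi_k\propto e^{il_k\theta}$ with radial amplitudes. Equation (1) preserves this form.

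We measure length in units of $R=(4g_{11}N_1/\pi m_1\omega_1^2)^{1/4}$ and set $u_k=f_k^2=2\sqrt{g_{11}g_{kk}}\,|\Psi_k|^2/m_1\omega_1^2R^2$. We write $z=r^2$ and $\int=\pi^{-1}\int d^2r=\int dz$, and $\|\cdot\|$ is the $L^2$ norm. The parameters are

$$
\epsilon=\frac{\hbar}{m_1\omega_1R^2},\qquad \gamma=\frac{g_{12}}{\sqrt{g_{11}g_{22}}},\qquad M_k=\int u_k=\frac{N_k}{2N_1}\sqrt{\frac{g_{kk}}{g_{11}}},
$$

$$
\kappa_k=\frac{m_1}{m_k}\sqrt{\frac{g_{11}}{g_{kk}}},\qquad a_k=\frac{m_k\omega_k^2}{m_1\omega_1^2}\sqrt{\frac{g_{11}}{g_{kk}}},\qquad b_k=\epsilon^2\kappa_kl_k^2 .
$$

Large atom number means $\epsilon\to0$ at fixed $\gamma,M_k,\kappa_k,a_k$. With $P_k=b_k/z$ and $G=\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}$, the energy is

$$
E_l(u)=\int\Big\{\sum_k\big[\epsilon^2\kappa_k|\nabla f_k|^2+(a_kz+P_k)u_k\big]+\tfrac12u\cdot Gu\Big\}.\tag{2}
$$

The *vortex state* is a radial minimizer at given $M_k$. It exists by confinement, is positive for $r>0$, and satisfies

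$$
-\epsilon^2\kappa_k\nabla^2f_k+\big[a_kz+P_k+(Gu)_k-\mu_k\big]f_k=0 .\tag{3}
$$

For any competitor $\tilde u=\tilde f^2$ with the same masses, Eq. (3) gives the splitting of Lassoued and Mironescu [14],

$$
E_l(\tilde u)-E_l(u)=\sum_k\epsilon^2\kappa_k\int f_k^2\Big|\nabla\frac{\tilde f_k}{f_k}\Big|^2+\frac12\int(\tilde u-u)\cdot G(\tilde u-u).\tag{4}
$$

Hence the minimizer is unique for $\gamma<1$. We denote the vortex-free minimizer by $u^0=h^2$.

### A. Phase separation

The overlap is $\Lambda=I_{12}^2/I_{11}I_{22}$, where $I_{jk}=\int u_ju_k$. Its values with and without vortices are $\Lambda_l$ and $\Lambda_0$. As in Ref. [2], *enhancement* means $\Lambda_l<\Lambda_0$ and *suppression* means $\Lambda_l>\Lambda_0$.

For $\gamma<1$, the TF profile $U$ is the unique minimizer of (2) at $\epsilon=b_k=0$. It is characterized by its masses and by

$$
U_k=(w_k-\gamma U_j)_+,\qquad w_k=\bar\mu_k-a_kz,\qquad j\ne k.\tag{5}
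$$

As $z$ decreases from infinity, $(w_1,w_2)$ leaves the negative quadrant along a straight line. It crosses in turn at most three sectors, in which one species, both species, and the other species are present. We call the species with the smaller outer radius the core, $c$, and the other the shell, $s$. There are two geometries.

*Disc-disc.* Both species reach the centre, and

$$
U_s+\gamma U_c=a_s(Z-z)_+,\qquad U_c=\beta(xZ-z)_+,\tag{6}
$$

$$
\beta=\frac{a_c-\gamma a_s}{1-\gamma^2},\qquad Z^2=\frac{2(M_s+\gamma M_c)}{a_s},\qquad x^2=\frac{2M_c}{\beta Z^2}.
$$

Here $0<x<1$. We also define $t=\gamma\beta x/a_s$ and $\alpha=\gamma a_s/a_c$, both in $[0,1)$.

*Disc-ring.* The core is alone on $[0,z_1)$, both species are present on $(z_1,z_2)$, and the shell is alone on $(z_2,Z)$.

We exclude the borderline cases $x=1$ and $t=1$. The line then crosses sector boundaries transversally, so $w_k-\gamma U_j<0$ outside the support of $U_k$.

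### B. Effect of vortices

Let $K(z)$ be the inverse of $G$ restricted to the species present at $z$, extended by zero. For a perturbing potential $W=(W_c,W_s)$, define

$$
y[W]=K(m-W),\qquad S[W]=\int\varphi\cdot y[W],\qquad \varphi_k=\frac{2U_j}{I_{cs}}-\frac{2U_k}{I_{kk}} .\tag{7}
$$

The constant vector $m$ is fixed by $\int y=0$, which is possible because $\int K$ is positive definite. The integrals $I_{jk}$ in (7) are those of $U$. Thus $y$ is the linear response of the TF densities, and $S$ is that of $\ln\Lambda$.

Put $\lambda^2=\max_kb_k>0$ and $L=\ln(1/\lambda^2)$. Let $\delta_0$ be the unit point mass at $z=0$.

**Proposition 1.** *Let $0\le\gamma<1$ and $\epsilon\to0$, with charges such that $\lambda\to0$. Then*

$$
\ln(\Lambda_l/\Lambda_0)=L\,S[b\,\delta_0]+o(\lambda^2L).\tag{8}
$$

*In the disc-ring geometry with $l_c=0$, one has more precisely*

$$
\ln(\Lambda_l/\Lambda_0)=b_s\,S[(0,1/z)]+o(b_s).\tag{9}
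$$

This covers all fixed charges, and all charges that grow more slowly than $1/\epsilon$.

## III. Asymptotic methods

Below, $C$ is independent of $\epsilon$ and of the charges. Note that $\epsilon\le C\lambda$.

### A. Convergence of the profiles

**Lemma.** *Under the hypotheses of Proposition 1, the following hold.*

1. *The densities are uniformly bounded, the chemical potentials tend to $\bar\mu$, and $u^0\to U$ locally uniformly. On bounded sets, $|u-U|$ is eventually as small as we please for $r\ge k_0\lambda$, if the constant $k_0$ is large.*
2. *On a closed set disjoint from the support of $U_k$, the mass of $u^0_k$ is $O(\epsilon^n)$ for every $n$. The same holds for $u_k$ if the set avoids the origin. If it contains the origin, the mass of $u_k$ is $O(\lambda^2)$.*
3. $\|u^0-U\|^2+\epsilon^2\|\nabla h\|^2\le C\epsilon^2\ln(1/\epsilon)$.

*Proof.* Testing (3) with $f_k$ gives $0\le\mu_kM_k\le2E_l(u)\le C$. At a maximum of $f_k$, Eq. (3) gives $u_k\le\mu_k$.

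Suppose $0<f\le C$ solves $-\epsilon^2\kappa\nabla^2f+(f^2-q)f=0$ on a ball of radius $\rho\epsilon$ about $\mathbf r_0$, with $q_-\le q\le q_+$. Let $\Phi$ be the first Dirichlet eigenfunction of the ball, with $\Phi(\mathbf r_0)=1$.

- Where $f/\Phi$ is least, the equation gives $f^2\ge q_--C/\rho^2$. The value $f(\mathbf r_0)$ is at least as large.
- Where $f-(\sup f)|\mathbf r-\mathbf r_0|^2/(\rho\epsilon)^2$ is largest, it gives $f(f^2-q_+)\le C/\rho^2$. The value $f(\mathbf r_0)$ is no larger.

So $f^2(\mathbf r_0)$ lies between $(q_-)_+$ and $(q_+)_+$, up to an error $o_\rho(1)$ that vanishes as $\rho\to\infty$.

Now take a ball of radius $n\rho\epsilon$ on which $\mu_k-a_kz-P_k$ is within $\eta$ of a constant $w_k$. Let $u^*$ solve the first equation in (5) for these constants. If $|u-u^*|\le d_0$ on a concentric ball, the scalar estimate gives $|u-u^*|\le\gamma d_0+\eta+o_\rho(1)$ after the radius is reduced by $\rho\epsilon$. At the centre, therefore,

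$$
|u-u^*|\le C\gamma^n+\frac{\eta+o_\rho(1)}{1-\gamma}.
$$

For large $k_0$ such balls fit about every point with $r\ge k_0\lambda$, and $P_k\le4/k_0^2$ on them. For $u^0$ they fit everywhere. Along any subsequence on which $\mu$ converges, the densities thus tend to a solution of (5). The bounds on $u$ and $\int zu$ show that this limit has masses $M_k$, so it is $U$. This proves item 1.

Away from the support of $U_k$ and from $r<k_0\lambda$, the bracket in (3) is bounded below by a positive constant. Testing with $\zeta^2f_k$, for a cutoff $\zeta$ supported there, gives $\int\zeta^2u_k\le C\epsilon^2\int|\nabla\zeta|^2u_k$. Nested cutoffs give $O(\epsilon^n)$. The same argument applies to $u^0$, with no restriction near the origin. A cutoff at $r\sim k_0\lambda$ has $\|\nabla\zeta\|\le C$, and the excluded disc has area $O(\lambda^2)$. This proves item 2.

The normalized trial density $U_k^2/(U_k+\epsilon)$ exceeds the TF minimum by $O(\epsilon^2\ln(1/\epsilon))$. The TF energy of $u^0$ exceeds that minimum by at least $\frac12(1-\gamma)\|u^0-U\|^2$. This proves item 3. ∎

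### B. Proof of Proposition 1

Set $d=u-u^0$, $v_k=f_k/h_k$ and $D=\lambda^2L$. Let $\nu$ be the difference of the chemical potentials. Combining the two equations (3) gives

$$
f_kh_k\,(P+Gd-\nu)_k=\epsilon^2\kappa_k\nabla\cdot(h_k^2\nabla v_k).\tag{10}
$$

*Step 1: global bound.* Take $\eta=\min(r/\lambda,1)$ and the trial state $c_k\eta h_k$, where $c_k=1+O(\lambda^2)$ restores the mass. Equation (4) for $u^0$ gives

$$
E_l(u)-E_0(u^0)\le\int\eta^2P\cdot u^0+C\lambda^2 .
$$

By (4) again, the left side equals $\mathcal E+\int P\cdot u$, where

$$
\mathcal E=\sum_k\epsilon^2\kappa_k\|h_k\nabla v_k\|^2+\tfrac12\int d\cdot Gd .
$$

Now $\int P\cdot u\ge\int\eta^2P\cdot u^0-\|\eta^2P\|\|d\|$ and $\|\eta^2P\|\le C\lambda$. The logarithmic terms cancel, leaving $\mathcal E\le C\lambda^2+C\lambda\|d\|$. Hence

$$
\|d\|+\epsilon\|h_k\nabla v_k\|\le C\lambda .\tag{11}
$$

*Step 2: near the centre.* Fix $z_0$ so small that $[0,2z_0]$ contains no edge of either support. Let $\chi$ be a Lipschitz function of $z$ supported in this interval. Let $\zeta$ be $\chi$ multiplied by a cutoff that rises from 0 to 1 on $k_0\lambda\le r\le2k_0\lambda$.

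For a species present at the centre, $h_k$ and $v_k$ are bounded below on the support of $\zeta$. Test (10) with $\zeta/f_kh_k$. By (11) and item 3 of the Lemma, the right side is at most

$$
C\epsilon^2\|h_k\nabla v_k\|\big(\|\nabla\zeta\|+\|\nabla h_k\|+\|h_k\nabla v_k\|\big)\le C\lambda^2\sqrt L .
$$

Also $\int\zeta P_k=b_k[\chi(0)L+O(1)]$. The disc $r\le2k_0\lambda$, and any species absent from the centre, contribute $O(\lambda^2)$ to $\int\chi d$. Therefore

$$
\int\chi d=K(0)\Big[\nu\int\chi-\chi(0)Lb\Big]+o(D).\tag{12}
$$

*Step 3: away from the centre.* Now let $\chi$ rise from 0 at $z_0$ to 1 at $2z_0$, and set

$$
X^2=\sum_k\epsilon^2\kappa_k\int\chi^2(u_k+u_k^0)|\nabla\ln v_k|^2 .
$$

Following Brezis and Oswald [15], test (10) with $\chi^2d_k/f_kh_k$. Young's inequality gives

$$
\tfrac12X^2+(1-\gamma)\|\chi d\|^2\le C\epsilon^2\sum_k\int\frac{|\nabla\chi|^2d_k^2}{u_k+u_k^0}+\|\chi P\|\|\chi d\|+\nu\cdot\int\chi^2d .
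$$

An additional cutoff at infinity can be removed, since $d_k^2/(u_k+u_k^0)$ is integrable.

The first term on the right is $O(\lambda^4)$. This follows from (11) for a species present at the centre, and from item 2 for an absent one. The second term is at most $C\lambda^2\|\chi d\|$. Since $\int d=0$, the third equals $-\nu\cdot\int(1-\chi^2)d$. By (12) and $K(0)\ge0$, it is at most $CD|\nu|$.

Next test (10) with a fixed bump function supported where $\chi=1$ and $U_k>0$. This gives $|\nu|\le C(\lambda^2+\|\chi d\|+\epsilon X)$. Combining the two inequalities,

$$
X+\|\chi d\|+|\nu|\le CD .\tag{13}
$$

*Step 4: the limit.* Pass to a subsequence on which $b/\lambda^2\to\hat b$, $\nu/D\to m$, and $\chi d/D$ converges weakly in $L^2$. Divide (10) by $D$ and test it in $z>z_0$. The right side is $O(\epsilon)$ by (13), while $P/D\to0$ and $f_kh_k\to U_k$. Outside the support of $U_k$, the limit of $d_k/D$ is zero by item 2. The weak limit of $d/D$ on $z>z_0$ is therefore $Km$.

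Together with (12), this gives

$$
D^{-1}\int\phi\cdot d\to\int\phi\cdot K(m-\hat b\,\delta_0)
$$

for every compactly supported Lipschitz $\phi$. By item 2 it also holds for constant $\phi$. Thus $\int d=0$ identifies $m$ with the vector in (7).

Finally, (11) and item 3 give

$$
I_{jk}(u)-I_{jk}(u^0)=\int(U_jd_k+U_kd_j)+O(\lambda^2\sqrt L).
$$

Every subsequence has a further subsequence of this kind, so (8) follows.

For (9), repeat Step 1 with a fixed cutoff $\eta$, applied only to $h_s$ and varying only inside the hole of the ring. By item 2 the trial error is $O(\epsilon^n)$, and now $\|\eta^2P\|\le C\lambda^2$. So the bound in (11) improves to $C\lambda^2$. Testing (10) gives $|\nu|\le C\lambda^2$, and shows as in Step 4 that $d/b_s$ converges weakly in $L^2$ to $y[(0,1/z)]$. The remainder in $I_{jk}$ is now $o(\lambda^2)$. ∎

### C. Slow quench

Adiabatic theorems for GP equations are known [16,17]. We give a direct proof of the version needed here.

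**Proposition 2.** *Fix $\epsilon$ and the charges. Let $g_{12}$ be a $C^2$ function of $t/T\in[0,1]$, with $0\le\gamma<1$ throughout. The solution of (1) that starts in the vortex state satisfies $|\Lambda(t)-\Lambda_l(g_{12}(t))|\le C'/T$, with $C'$ independent of $t$ and of large $T$.*

*Proof.* We use the variables of (1), with $\hbar=1$ and $g=(g_{jk})$. The defocusing problem is globally well posed in the energy space [18]. Its energy stays bounded, because $\dot E=\dot g_{12}\int|\Psi_1\Psi_2|^2d^2r\le CE/T$.

Let $F_k$ be the real profile of the instantaneous vortex state. Let $H_k$ be its mean-field Hamiltonian minus $\mu_k$, so that $F_k$ is the simple ground state of $H_k\ge0$. Write

$$
\Psi_k=(c_kF_k+\chi_k)e^{il_k\theta},\qquad\chi_k\perp F_k,\qquad\rho_k=|\Psi_k|^2-F_k^2 .
$$

By (4) and the spectral gap, the excess energy $e$ controls $\|\rho\|^2$ and the squared energy norm of $\chi$. Consequently $|c_k|^2=1+O(e)$, and $\rho_k=2F_k\operatorname{Re}(\bar c_k\chi_k)+O(e)$ in $L^2$. Moreover,

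$$
\dot e=\dot g_{12}\int\big(F_2^2\rho_1+F_1^2\rho_2+\rho_1\rho_2\big)\,d^2r .
$$

The Hessian, proportional to $\sum_k\langle\chi_k,H_k\chi_k\rangle+2\int(F\chi)\cdot g(F\chi)\,d^2r$, is positive definite on real $\chi$. So $F$ depends smoothly on $g_{12}$. Its derivative $F_k'$ is orthogonal to $F_k$ and obeys

$$
H_kF_k'=-\big[2(g\,FF')_k+F_j^2-\mu_k'\big]F_k .
$$

Define $J=\sum_k\operatorname{Im}(\bar c_k\langle F_k',\chi_k\rangle)=O(\sqrt e)$. Equation (1) gives

$$
\dot J=-\sum_k\Big[\operatorname{Re}\big(\bar c_k\langle H_kF_k',\chi_k\rangle\big)+\int F_kF_k'(g\rho)_k\,d^2r\Big]+O\Big(e+\frac{\sqrt e}{T}\Big).
$$

After substituting $H_kF_k'$, the terms containing $g$ cancel by symmetry. The leading term of $\dot J$ is then $\frac12\int(F_2^2\rho_1+F_1^2\rho_2)\,d^2r$. Hence

$$
\frac{d}{dt}\big(e-2\dot g_{12}J\big)\le\frac CT\big(e+T^{-2}\big).
$$

Since $|\dot g_{12}J|\le e/4+CT^{-2}$, Gronwall's inequality gives $e\le CT^{-2}$, and so $\|\rho\|\le C/T$. ∎

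### D. Immiscible regime

Now let $\gamma>1$, label the species so that $a_c>a_s$, and let $\epsilon\to0$ at fixed $b$. Nonzero charges are then of order $1/\epsilon$. Set

$$
w_k=\mu_k-a_kz-b_k/z,\qquad w_*=\max(w_c,w_s,0).
$$

Choose $\mu$ to maximize the concave function $\mu\cdot M-\frac12\int w_*^2$, and call the maximum $E_*$. The maximizer is unique and continuous in $b$. The profile $U_k=w_k\mathbf 1_{\{w_k>\max(w_j,0)\}}$ then has masses $M_k$. It has at most two interfaces $r_i$, at which $w_c=w_s=p_i>0$. Define

$$
\Gamma(b)=\frac{\big(\sum_ir_ip_i^{3/2}\big)^2}{\int U_c^2\int U_s^2}.\tag{14}
$$

**Proposition 3.** *For every $\gamma>1$ outside an at most countable set, and for any choice of radial minimizers, $\Lambda_l/\Lambda_0\to\Gamma(b)/\Gamma(0)$.*

*Proof.* We use the sharp-interface method of Refs. [12,13]. Completing the square gives

$$
E_l-E_*=\int\Big[\sum_k\epsilon^2\kappa_k|\nabla f_k|^2+\tfrac12(u_c+u_s-w_*)^2+(\gamma-1)u_cu_s+\sum_k(w_*-w_k)u_k\Big],
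$$

where every term is nonnegative. Let $\sigma(\gamma)$ be the infimum of

$$
\int_{\mathbb R}\Big[\sum_k\kappa_k\psi_k'^2+\tfrac12(|\psi|^2-1)^2+(\gamma-1)\psi_c^2\psi_s^2\Big]
$$

over paths from $(1,0)$ to $(0,1)$. We claim that

$$
\min E_l=E_*+2\epsilon\sigma(\gamma)\sum_ir_ip_i^{3/2}+o(\epsilon).\tag{15}
$$

For the upper bound, take a nearly optimal path that is constant outside a bounded interval. Insert it at each interface on the length scale $\epsilon/\sqrt{p_i}$, and multiply by $w_*/\sqrt{w_*+\epsilon}$. The edges cost $O(\epsilon^2\ln(1/\epsilon))$. The masses are restored by factors $1+O(\epsilon)$, at a cost $O(\epsilon^2)$.

For the lower bound, an excess of order $\epsilon$ forces $u\to U$ in $L^2$. Along a subsequence, choose an interval of length at most $\eta$ about $r_i$, at whose ends $f\to\sqrt U$. There, write $f=\sqrt{w_*}\,\psi$ and drop the last term of the integrand. Since $w_*=p_i+O(\eta)$ is Lipschitz, rescaling bounds this contribution below by $2\epsilon r_ip_i^{3/2}[\sigma-O(\eta)-o(1)]$. Letting $\eta\to0$ proves (15).

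Both $\min E_l$ and $\sigma$ are concave in $\gamma$, and $I_{cs}$ is a supergradient of the former. Wherever $\sigma$ is differentiable, (15) therefore gives

$$
I_{cs}/\epsilon\to2\sigma'(\gamma)\sum_ir_ip_i^{3/2}.
$$

The infimum $\sigma$ is attained by a path with nonnegative components [19]. Each component solves a linear second-order equation and so is positive. Hence $\sigma'=\int\psi_c^2\psi_s^2>0$, and $\sigma'$ cancels from the ratio. ∎

## IV. Results and discussions

### A. Phase separation without vortices

Consider the disc-disc geometry. Measure $z$ in units of $Z$ and put $e_x=(x-z)_+$. Up to factors that cancel from $\Lambda$, we have $U_c=e_x$ and $U_s=e_1-(t/x)e_x$. Then

$$
I_{cc}=\frac{x^3}{3},\qquad I_{cs}=\frac{x^2\Delta}{6},\qquad I_{ss}=\frac Y3,\tag{16}
$$

$$
\Delta=3-x-2t,\qquad Y=1-tx(3-x)+t^2x ,
$$

so that $\Lambda_0\to x\Delta^2/4Y$.

If $a_1\ne a_2$, the overlap region has width $O(1-\gamma)$ as $\gamma\to1$, and the limiting overlap tends to zero. The range $\gamma<1$ thus contains the whole fall of $\Lambda$ in a large cloud.

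### B. Presence of vortices

The strength of a vortex is measured by

$$
j_k=\frac{b_k}{a_k}=\Big(\frac{\hbar l_k}{m_k\omega_kR^2}\Big)^2 .
$$

We also define

$$
A=3+t(2-7x+2x^2),\qquad B=x(4-x)(1-tx),\qquad Q=\alpha+(1-\alpha)\frac BA .
$$

**Theorem 1.** *Let $0\le\gamma<1$, $\epsilon\to0$ and $\lambda\to0$.*

*(a) In the disc-disc geometry, $A>B>0$, so that $\alpha<Q<1$, and*

$$
\ln\frac{\Lambda_l}{\Lambda_0}=\frac{3(1-x)A\,L}{(1-\alpha)Z^2x^2\Delta Y}\,\big(j_c-Qj_s\big)+o(\lambda^2L).\tag{17}
$$

*(b) In the disc-ring geometry,*

$$
\ln\frac{\Lambda_l}{\Lambda_0}=\frac{U_c(0)}{\int U_c^2}\,b_cL+o(\lambda^2L).\tag{18}
$$

*(c) In the disc-ring geometry with $l_c=0$, $\ln(\Lambda_l/\Lambda_0)=-C_sb_s+o(b_s)$, where $C_s>0$ is given by (19) below.*

By Proposition 2, the same laws hold at each such coupling during a sufficiently slow quench. We prove and discuss the three cases in turn.

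#### 1. Vortices in both condensates

For $W=Lb\,\delta_0$, the response (7) decouples in the variables $U_s+\gamma U_c$ and $U_c$. In the units of (16), it reads

$$
\delta e_1=J_1\big(\mathbf 1_{[0,1]}-\delta_0\big),\qquad \delta e_x=J_2\big(x^{-1}\mathbf 1_{[0,x]}-\delta_0\big),
$$

$$
J_1=\frac{Lj_s}{Z^2},\qquad J_2=\frac{L(j_c-\alpha j_s)}{(1-\alpha)Z^2}.
$$

The first variations are

$$
\delta I_{cc}=-xJ_2,\qquad \delta I_{cs}=-\tfrac12x(2-x)J_1+\big(t-\tfrac x2\big)J_2,
$$

$$
\delta I_{ss}=-[1-t(2-x)]J_1+t(1-t/x)J_2 .
$$

Using (16), we obtain

$$
\frac{2\delta I_{cs}}{I_{cs}}-\frac{\delta I_{cc}}{I_{cc}}-\frac{\delta I_{ss}}{I_{ss}}=\frac{3(1-x)}{x^2\Delta Y}\,(AJ_2-BJ_1).
$$

With (8), this is (17). Clearly $B>0$, and

$$
A-B=(1-x)\big[\Delta+t(1-x)(4-x)\big]>0 .
$$

This proves (a).

For equal trap frequencies, two vortices therefore enhance separation when

$$
\Big(\frac{l_cm_s}{l_sm_c}\Big)^2<Q,
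$$

and suppress it when the inequality is reversed. Since $Q<1$, equal charges can enhance only if the core species is the heavier one.

For the Rb-Cs parameters of Ref. [2], with Cs in the core, $j_c/j_s\approx0.43$ and $\alpha\approx\gamma/1.12$. The geometry is disc-disc up to $\gamma\approx0.95$. As $Q>\alpha$, Eq. (17) gives enhancement for $0.49<\gamma<0.95$, in agreement with that simulation.

For equal masses and charges, Eqs. (17) and (18) give suppression in both geometries. Reference [2] reports enhancement for its hyperfine mixture, but in that run the vortices left the centre. Theorem 1 shows that centred vortices in a large cloud have the opposite effect.

#### 2. Vortex in the shell condensate

In the disc-disc geometry, (17) gives enhancement. In the disc-ring geometry, put $\Theta(\xi)=S[(0,\mathbf 1_{z<\xi})]$. This function is continuous and vanishes outside $(z_1,Z)$. Since $1/z=\int_z^\infty\xi^{-2}d\xi$, Eq. (9) gives

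$$
C_s=-\int_{z_1}^Z\Theta(\xi)\,\xi^{-2}d\xi .\tag{19}
$$

It remains to show that $\Theta<0$ on $(z_1,Z)$.

Rescale so that $z_2-z_1=1$ and $U_c(z_1)=1$, and put $q=U_s(z_2)$. Equation (5) gives

$$
a_c=1-\gamma q,\qquad a_s=\gamma-q>0,\qquad \ell\equiv Z-z_2=\frac{q}{\gamma-q}.
$$

Also $I_{cs}=q/6$, $I_{ss}=q^2(1+\ell)/3$ and $I_{cc}>z_1$.

For $z_2\le\xi<Z$, let $\tau=(Z-\xi)/(1+\ell)$ and $\tau'=\tau/(1+a_cz_1)$. The solution of (7) is piecewise constant:

- In the hole, $y_c=-\gamma\tau'$.
- In the overlap region, $y_c=\gamma z_1\tau'$ and $y_s=-(1+z_1)\tau'$.
- In the outer region, $y_s=(\gamma^2z_1-1-z_1)\tau'+\mathbf 1_{z>\xi}$.

It follows that

$$
\delta I_{cs}=-\frac\tau2,\qquad\delta I_{cc}=-\gamma z_1\tau,\qquad\delta I_{ss}=-\frac{q(Z-\xi)(\xi-z_2)}{\ell},
$$

and hence

$$
\Theta(\xi)=-\tau\Big[\frac3q\Big(1+\frac{Z-\xi}{\ell}\Big)-\frac{\gamma z_1}{I_{cc}}\Big]<0 .
$$

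For $z_1<\xi<z_2$, the vector $m$ in (7) is affine in $\xi$. So $\Theta$ is quadratic there, with

$$
\Theta''=\frac{\gamma\varphi_c'-\varphi_s'}{1-\gamma^2}.
$$

This is positive, because $\varphi_c$ increases and $\varphi_s$ decreases across the overlap region. A convex function with $\Theta(z_1)=0$ and $\Theta(z_2)<0$ is negative in between. This proves (c).

#### 3. Vortex in the core condensate

In the disc-disc geometry, (17) gives suppression. In the disc-ring geometry, $K(0)$ annihilates the shell component of $b$, and $Ka=-dU/dz$. The response to $Lb\,\delta_0$ is therefore

$$
y=-\frac{Lb_c}{U_c(0)}\,\frac{dU}{dz}-(Lb_c\,\delta_0,\,0).
$$

Atoms are removed from the centre, and the whole profile is translated in $z$. Because $U_s(0)=0$, we get $\delta I_{cs}=\delta I_{ss}=0$ and $\delta I_{cc}=-Lb_cU_c(0)$. This proves (b). ∎

In this geometry the suppression comes, at leading order, entirely from the normalization of $\Lambda$. For fixed charges it outweighs any shell vortex by the factor $L$.

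### C. Higher charge vortices

For $\gamma<1$, Theorem 1 covers all charges $l\ll1/\epsilon$. For $\gamma>1$ and charges of order $1/\epsilon$, Proposition 3 reduces the problem to the function $\Gamma$.

**Theorem 2.** *In the setting of Sec. III D, the following hold.*

*(a) If $b_c=0$, then $\Gamma(b)<\Gamma(0)$ for every $b_s>0$.*

*(b) If $b\to0$ along a ray with $j_c\ge j_s$, then $\Gamma(b)-\Gamma(0)$ is positive and of order $\sqrt{b_c}$.*

*(c) If $b_s=0$, the radial order in $U$ is $s,c,s$ for $0<b_c<b_*$, and $s,c$ for $b_c\ge b_*$. Here*

$$
b_*=\frac{2(a_c/a_s-1)M_s}{2-y},\qquad \frac{M_c}{M_s}=\frac{(1-y)^2+(a_c/a_s-1)(1-y^2+2y\ln y)}{y(2-y)},\tag{20}
$$

*and the second equation has a unique root $y\in(0,1)$.*

*Proof.* (a) The function $w_s-w_c$ is increasing, so the core lies inside and there is at most one interface. If there is none, $\Gamma=0$. Otherwise let $p$ be the value of $w_*$ at the interface. Then $\mu_c^2=p^2+2a_cM_c$, and

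$$
\Gamma=\frac{3p^2}{\mu_c^2+\mu_cp+p^2}\cdot\frac{p}{I_{ss}} .
$$

The first factor increases with $p$.

Use $n=\int_z^\infty U_s\,dz'$ as the coordinate in the shell. Then $dU_s^2/dn=2(a_s-b_s/z^2)$, which is less than $2a_s$ and decreases with $n$. So $p^2<2a_sM_s$, and $2a_sM_s$ is the value of $p^2$ at $b=0$. By concavity, $U_s^2\ge p^2n/M_s$. Hence $I_{ss}=\int U_s\,dn\ge\frac23pM_s$, with equality at $b=0$. The first factor of $\Gamma$ thus strictly decreases, and the second does not increase.

(b) At $b=0$, the condition $w_c=w_s>0$ at the interface gives $1<\mu_c/\mu_s<a_c/a_s$. The Jacobian $\partial M/\partial\mu$ is positive definite there. At fixed $\mu$, a small $b$ changes the masses by $O(b_c\ln(1/b_c))$. So $\mu$, the existing interface and the $I_{kk}$ change by at most this order.

However, $w_s-w_c$ acquires a new root, with

$$
r_{\rm in}^2\simeq\frac{b_c-b_s}{\mu_c-\mu_s},\qquad p_{\rm in}\to\frac{\mu_sb_c-\mu_cb_s}{b_c-b_s}.
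$$

The limit of $p_{\rm in}$ is positive, since $j_c\ge j_s$ and $a_c/a_s>\mu_c/\mu_s$. This second interface adds a term of order $\sqrt{b_c}$ to the sum in (14), which dominates the other changes.

(c) Species $s$ fills the centre, and species $c$ occupies an interval because $w_c$ is concave. Let $Z_k$ be the largest zero of $w_k$. An outer layer of $s$ exists exactly when $Z_s>Z_c$.

The difference $Z_s-Z_c$ is continuous in $b_c$ and positive near $b_c=0$. It is negative for large $b_c$, when $c$ forms a detached ring. If $Z_s=Z_c=Z$, then

$$
w_s=a_s(Z-z),\qquad w_c-w_s=(a_c-a_s)\frac{(z-yZ)(Z-z)}{z},
$$

with $0<y<1$ and $b_c=(a_c-a_s)yZ^2$. Integrating these profiles gives (20). The right side of its second equation decreases strictly from $\infty$ to $0$, so $Z_s-Z_c$ has exactly one zero. ∎

The critical charge is $l_*=\sqrt{b_*/\kappa_c}/\epsilon$, which grows as the square root of the atom number. The hyperfine parameters of Ref. [2] give $l_*\approx16$, whereas that simulation found reversal for $l>4$. Equation (20) is an equilibrium limit that omits the interface energy, and we do not claim that it reproduces that finite-rate quench.

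## V. Conclusions

We have derived the effect of centred vortices on the overlap of a large two-species condensate. The two single-vortex rules found numerically in Ref. [2] hold for arbitrary mixtures in the miscible range, apart from the two borderline geometries, and their magnitudes are now explicit. The rule for vortices in both species is replaced by the criterion $j_c<Qj_s$ in the disc-disc geometry, and by suppression in the disc-ring geometry. In the immiscible range, a shell vortex enhances separation at every value of $b_s$. A core vortex with small $b_c$ suppresses it by creating a second interface.

The results are asymptotic, and the relative error in Theorem 1 may decay only logarithmically. They concern axially symmetric states, so they do not address vortex drift or splitting. The quench result is proved for $\gamma<1$, and fixed charges at $\gamma\ge1$ remain open.
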